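\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mb}{\mathbf 1}
\newcommand{\mc}{\mathcal C}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Sharp sensitivity regions: mean-field limit and breakdown]{Sharp sensitivity regions: the mean-field limit in all Wasserstein distances and its breakdown in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cucker--Smale model in which each individual aligns only with those lying in a sharp, velocity-dependent region. Carrillo, Choi, Hauray and Salem proved its mean-field limit in the $1$-Wasserstein distance, on time intervals where the kinetic density is bounded. We prove their estimate in the $p$-Wasserstein distance for every $p\in[1,\infty]$, with a constant independent of $p$, and obtain the optimal rate $N^{-1/2}$ for trajectories. We then show that the restriction on time cannot be removed. In every dimension, for a ball with a smooth speed-dependent radius, we construct a smooth compactly supported datum whose solution forms Dirac masses at a finite time $T$. The mean-field limit holds up to $T$ and fails immediately afterwards.
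\end{abstract}

\maketitle

\section{Introduction}

This paper determines in which distances, and for how long, a swarm with sharp sensitivity regions is described by its kinetic equation. We consider the variant of the Cucker--Smale model \cite{CS} in which an individual with velocity $v$ reacts only to those whose relative position lies in a set $K(v)\subset\R^d$:
\begin{equation}\label{ode}
\dot X_i=V_i,\qquad \dot V_i=\sum_{j=1}^N m_j\,\mb_{K(V_i)}(X_i-X_j)(V_j-V_i),\qquad i=1,\dots,N,
\end{equation}
with $m_j>0$ and $\sum_jm_j=1$. The expected limit as $N\to\infty$ is
\begin{equation}\label{kin}
\begin{gathered}
\pa_tf+v\cdot\nabla_xf+\nabla_v\cdot(F(f)f)=0,\qquad f(0)=f_0,\\
F(f)(x,v)=\int_{\R^{2d}}\mb_{K(v)}(x-y)(w-v)f(y,w)\,dydw .
\end{gathered}
\end{equation}

The force is discontinuous, so Dobrushin's method \cite{Dob} and its versions for swarming \cite{HL,CCR} do not apply. Building on Hauray's weak-strong estimate for the one-dimensional Vlasov--Poisson system \cite{Hau}, Carrillo, Choi, Hauray and Salem \cite{CCHS} constructed bounded solutions of \eqref{kin} for a short time. They proved that the empirical measure $\mu^N$ of \eqref{ode} satisfies
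\begin{equation}\label{old}
d_1(f(t),\mu^N(t))\le e^{Ct}d_1(f_0,\mu^N(0))
\end{equation}
as long as $f$ stays bounded, and explained why their argument does not reach $d_p$ for $p>1$ \cite[Remark 3.1]{CCHS}.

Choi and Salem extended \eqref{old} to a model with noise \cite{ChS2}. For a first-order model with noise, they obtained a $d_\infty$ estimate and propagation of chaos with rate $N^{-1/2+\e}$, up to the sampling error \cite{ChS1}. Both papers are local in time, and both record that $1<p<\infty$ is out of reach of the method. The trajectorial rate $N^{-1/2}$ was proved in the mean by Hauray and Salem \cite{HS} for the one-dimensional Coulomb force with noise. The statistical methods of \cite{JW,BDJ} treat much rougher forces depending on the positions, but they require random data and a more regular limit.

We first prove \eqref{old} in every $d_p$, $1\le p\le\infty$, together with the reverse inequality. For independent data we get the rate $N^{-1/2}$ in all moments. The new ingredient is an $L^p$ inequality for the set of pairs that are close to the boundary of the sensitivity region (Lemma \ref{lem:key}).

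The remaining question is whether the limit holds for all times. The force is bounded and the particle system has global solutions, so one may expect that it does. We show that it does not, already for the balls with speed-dependent radius of \cite[Section 5.2]{CCHS}. An individual can slide along the boundary of its own sensitivity region, as in sliding-mode control \cite{Fil,Ut}. We use this to make $2^d$ small groups compress one another in turn, infinitely many times within a finite time, until each is a single point. At that moment the particle approximations split. We do not know whether the same happens for vision cones.

Section 2 fixes the setting and states the results. The stability and chaos estimates are proved in Section 3. The collapsing solution is built in Section 4, and the failure of the limit is proved in Section 5. Section 6 contains two extensions.

\section{Preliminaries \& Main Results}

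\subsection{Sensitivity Regions: Assumption}
Suppose that $\widetilde K:=\{(x,v):x\in K(v)\}$ is a Borel set. Let $\Gamma$ be its boundary in $\R^{2d}$, and put $D(x,v):=\operatorname{dist}((x,v),\Gamma)$. We make a single assumption.
\begin{itemize}
\item[{\bf (H)}] There is $C_K$ such that $|\{x:D(x,v)\le s\}|\le C_Ks$ for all $v\in\R^d$ and $0<s\le1$.
\end{itemize}
It follows from the hypotheses (H1)--(H2) of \cite{CCHS}. Indeed, in their notation, Lemma 2.3 there and (H2)-(iv) place the above set in the $(C+1)s$-neighborhood of $\Theta(v)$. Then (H2)-(ii) applies for small $s$, and (H1) covers the other values. In particular {\bf (H)} holds for all the examples of \cite[Section 5]{CCHS}.

\subsection{Particle system: Differential inclusions}
Let $\mathcal A(z)=[0,1]$ for $z\in\Gamma$, and $\mathcal A(z)=\{\mb_{\widetilde K}(z)\}$ otherwise. As in \cite{CCHS}, a solution of \eqref{ode} is an absolutely continuous curve $Z_i=(X_i,V_i)$ such that, for a.e.\ $t$,
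\begin{equation}\label{di}
\dot X_i=V_i,\qquad \dot V_i=\sum_jm_j\alpha_{ij}(V_j-V_i),\qquad \alpha_{ij}\in\mathcal A(X_i-X_j,V_i).
\end{equation}
Global solutions exist by Filippov's theory, and $\max_i|V_i|$ does not increase \cite[Proposition 2.1]{CCHS}. Solutions need not be unique, and our results hold for all of them. We write $\mu^N=\sum_im_i\delta_{Z_i}$.

The indicator of $\widetilde K$ is constant on any ball that misses $\Gamma$. Hence
\begin{equation}\label{rope}
|\mb_{\widetilde K}(z)-\alpha|\le\mb_{\{D(z)\le|z-z'|\}}\qquad\text{for all }z,z'\in\R^{2d},\ \alpha\in\mathcal A(z').
\end{equation}
This is the phase-space form of the argument in \cite{Hau} and \cite[Lemma 2.2]{CCHS}.

\subsection{Limiting Kinetic Equation: Regular solutions}
\begin{definition}
A regular solution on $[0,T]$ is a weakly continuous curve of probability densities that solves \eqref{kin} in the sense of distributions, is bounded on $[0,T]\times\R^{2d}$, and is supported in $\{|v|\le R\}$ for some $R$.
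\end{definition}

This class contains the solutions in the main theorem of \cite{CCHS}, which are bounded, have finite first moments and start with $|v|\le R$. Indeed, let $\Phi(v)\ge0$ be smooth, convex and Lipschitz, and vanish exactly on $B_R$. Since $\nabla\Phi(v)\cdot(w-v)\le\Phi(w)$, we have $\frac d{dt}\int\Phi f\le\int\Phi f$, and so $\int\Phi f=0$.

Let $\nu$ be a bounded probability density supported in $\{|v|\le R\}$, and put $L=1+C_K|B_R|\,\|\nu\|_{L^\infty}$. By {\bf (H)}, for all $s\ge0$,
\begin{equation}\label{tube}
\begin{aligned}
\nu\{(y,w):D(x-y,v)\le s\}&\le Ls\quad\text{for all }(x,v),\\
\nu\{(x,v):D(x-y,v)\le s\}&\le Ls\quad\text{for all }y.
\end{aligned}
\end{equation}
Together with \eqref{rope}, this gives
\begin{equation}\label{lip}
|F(\nu)(z)-F(\nu)(z')|\le\big(1+(R+|v|)L\big)|z-z'|,\qquad z=(x,v).
\end{equation}
Moreover $|F(\nu)(x,v)|\le R+|v|$. A regular solution is therefore the push-forward of $f_0$ by the flow of $(v,F(f))$; see \cite[Section 8.1]{AGS}.

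\subsection{Particles to Continuum: Main results}
For $1\le p\le\infty$, the Wasserstein distance $d_p\in[0,\infty]$ between two probability measures is the infimum of $\|\,|z-z'|\,\|_{L^p(\pi)}$ over their couplings $\pi$.

\begin{theorem}\label{thm:stab}
Assume {\bf (H)}. Let $f$ be a regular solution on $[0,T]$, and put $L(t)=1+C_K|B_R|\,\|f(t)\|_{L^\infty}$. Let $\mu$ be the empirical measure of a solution of \eqref{di}, or another regular solution. Then, for all $p\in[1,\infty]$ and all $s,t\in[0,T]$,
\[
d_p(f(t),\mu(t))\le\exp\Big|\int_s^t\big(3+10RL(t')\big)\,dt'\Big|\;d_p(f(s),\mu(s)).
\]
\end{theorem}

Both orders of $s$ and $t$ are allowed. Thus the error at time $t$ is comparable to the initial error, from above and from below.

\begin{theorem}\label{thm:chaos}
Assume {\bf (H)} and let $f$ be a regular solution on $[0,T]$. Let $m_i=1/N$, and let the $Z_i(0)$ be independent with law $f_0$. Let $(Z_i)$ be any measurable choice of solution of \eqref{di}, and $\bar Z_i$ the characteristic of $f$ issued from $Z_i(0)$. Then, for $1\le p<\infty$ and $N\ge3$,
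\[
\Big(\E\,\frac1N\sum_i\sup_{[0,T]}|Z_i-\bar Z_i|^p\Big)^{1/p}\le C\sqrt{\frac pN},\qquad
\E\max_i\sup_{[0,T]}|Z_i-\bar Z_i|\le C\sqrt{\frac{\log N}N},
\]
where $C$ depends only on $d,C_K,R,T$ and $\|f\|_{L^\infty}$.
\end{theorem}

\begin{remark}
The rate $N^{-1/2}$ is optimal. If $f_0$ has compact support and $K$ is a large fixed ball, then $V_i(t)-\bar V_i(t)=(1-e^{-t})\big(\frac1N\sum_jV_j(0)-\E V_1(0)\big)$.
\end{remark}

For the last result, fix any smooth function $r:[0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{radius}
r(s)=1+(s-1)^2\quad\text{near }s=1,\qquad r(s)=0\quad\text{for }s\ge2 .
\end{equation}
The closed balls $K(v)=\overline B(0,r(|v|))$ satisfy (H1)--(H2) of \cite{CCHS}, by Section 5.2 there.

\begin{theorem}\label{thm:blow}
Let $d\ge1$ and $K(v)=\overline B(0,r(|v|))$. There exist a probability density $f_0\in\mc_c^\infty(\R^{2d})$ and times $0<T<T'$ with the following properties.

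(i) Equation \eqref{kin} has a regular solution $f$ on $[0,t]$ for every $t<T$. As $t\uparrow T$, $f(t)$ converges weakly to the sum of a smooth density and $2^d$ Dirac masses, each of weight $2^{-d-1}$.

(ii) There are two sequences of initial configurations of $N$ particles, with weights $1/N$ and contained in a fixed compact set, such that $d_p(\mu^{N,\pm}(0),f_0)\to0$ for all $p<\infty$, while every choice of solutions of \eqref{di} satisfies
\[
\liminf_{N\to\infty}d_1\big(\mu^{N,+}(t),\mu^{N,-}(t)\big)>0\qquad\text{for all }t\in(T,T'].
\]
\end{theorem}

By Theorem \ref{thm:stab} and equicontinuity in time, both sequences converge to $f$ on $[0,T]$. By (ii), no continuation of $f$, in any class of solutions, satisfies \eqref{old} on a longer interval. Like \eqref{old}, part (ii) concerns deterministic configurations. We make no claim about independent samples of $f_0$ after time $T$.

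\section{Mean-field limit: Proof}

\subsection{An $L^p$ estimate for pairs near the boundary}

\begin{lemma}\label{lem:key}
Let $(\Omega,\PP)$ be a probability space and let $\Delta:\Omega^2\to[0,\infty]$ be measurable. Assume that, for a.e.\ $\omega$ and all $s\ge0$,
\[
\PP(\Delta(\omega,\cdot)\le s)\le Ls\qquad\text{and}\qquad\PP(\Delta(\cdot,\omega)\le s)\le Ls .
\]
For a measurable $\delta\ge0$, put $M(\omega)=\PP\{\omega':\Delta(\omega,\omega')\le\delta(\omega)+\delta(\omega')\}$. Then $\|M\|_{L^p}\le5L\|\delta\|_{L^p}$ for all $p\in[1,\infty]$.
\end{lemma}

\begin{proof}
Let $E_\omega=\{\omega':\Delta(\omega,\omega')\le2\delta(\omega')\}$ and $n(\omega)=\PP(E_\omega)$. Then $M\le2L\delta+n$, so it suffices to show $\|n\|_{L^p}\le3L\|\delta\|_{L^p}$. For $p=\infty$ this follows from the first assumption, and for $p=1$ from the second one and Fubini's theorem.

Let $1<p<\infty$. The first assumption gives $\PP(E_\omega\cap\{\Delta(\omega,\cdot)>s\})\ge n(\omega)-Ls$. Therefore, as in the bathtub principle,
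\[
\int_{E_\omega}\Delta(\omega,\omega')^{p-1}d\PP(\omega')\ge\int_0^{n(\omega)/L}(p-1)s^{p-2}\big(n(\omega)-Ls\big)\,ds=\frac{n(\omega)^p}{pL^{p-1}} .
\]
The power $p$ has now been moved inside the integral, so Fubini's theorem is available. By the second assumption,
\[
\int n^p\,d\PP\le pL^{p-1}\int(2\delta(\omega'))^{p-1}\,\PP\big(\Delta(\cdot,\omega')\le2\delta(\omega')\big)\,d\PP(\omega')\le p(2L)^p\int\delta^p\,d\PP .
\]
We conclude since $p^{1/p}<3/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
Take a coupling of $f(s)$ and $\mu(s)$ with finite cost. If several particles coincide at time $s$, share the mass sent to that point among them in proportion to their weights. Following the characteristics of $f$ and the trajectories of $\mu$, forward and backward in time, we obtain a probability space $(\Omega,\PP)$ and paths $Z(t,\omega)$, $\tilde Z(t,\omega)$ with laws $f(t)$, $\mu(t)$. Put
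\[
\delta=|Z-\tilde Z|,\qquad\Delta(\omega,\omega')=D\big(X(\omega)-X(\omega'),V(\omega)\big).
\]
For a.e.\ $t$ there are $\alpha(\omega,\omega')\in\mathcal A(\tilde X(\omega)-\tilde X(\omega'),\tilde V(\omega))$ such that $\frac d{dt}(V-\tilde V)(\omega)=I_1+I_2$, where
\begin{align*}
I_1&=\int\Big(\mb_{K(V(\omega))}\big(X(\omega)-X(\omega')\big)-\alpha\Big)\big(V(\omega')-V(\omega)\big)\,d\PP(\omega'),\\
I_2&=\int\alpha\,\Big((V-\tilde V)(\omega')-(V-\tilde V)(\omega)\Big)\,d\PP(\omega').
\end{align*}

$\diamond$ Estimate of $I_1$: The arguments of the indicator and of $\mathcal A$ differ by at most $\delta(\omega)+\delta(\omega')$. By \eqref{rope}, $|I_1|\le2RM(\omega)$, with $M$ as in Lemma \ref{lem:key}.

$\diamond$ Estimate of $I_2$: Since $0\le\alpha\le1$, we have $|I_2|\le\delta(\omega)+\|\delta\|_{L^1}$.

Hence
\begin{equation}\label{delta}
|\dot\delta|\le2\delta+\|\delta\|_{L^1}+2RM .
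\end{equation}
By \eqref{tube}, Lemma \ref{lem:key} applies with $L=L(t)$. Minkowski's inequality then gives
\[
\|\delta(t)\|_{L^p}\le\|\delta(s)\|_{L^p}+\Big|\int_s^t\big(3+10RL(t')\big)\|\delta(t')\|_{L^p}\,dt'\Big| .
\]
These norms are bounded on $[0,T]$, because velocities and accelerations are bounded. We apply Gronwall's lemma and take the infimum over couplings. \qed

\subsection{Proof of Theorem \ref{thm:chaos}}
Let $L=\sup_tL(t)$ and $\Delta_{ij}=D(\bar X_i-\bar X_j,\bar V_i)$. Let $\epsilon_i(t)$ be the smallest number such that, for all $s\ge0$,
\begin{gather*}
\tfrac1N\#\{j:\Delta_{ij}\le s\}\le Ls+\epsilon_i,\qquad\tfrac1N\#\{j:\Delta_{ji}\le s\}\le Ls+\epsilon_i,\\
\Big|\tfrac1N\sum_j\mb_{K(\bar V_i)}(\bar X_i-\bar X_j)(\bar V_j-\bar V_i)-F(f)(\bar Z_i)\Big|\le\epsilon_i .
\end{gather*}
Conditionally on $\bar Z_i$, the other $\bar Z_j$ are independent with law $f(t)$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} states that the empirical distribution function of $k$ independent copies of a real variable deviates from its mean by more than $u$, in the supremum norm, with probability at most $2e^{-2ku^2}$. Combined with \eqref{tube}, and with Hoeffding's inequality for the third condition, it gives $(\E\,\epsilon_i(t)^p)^{1/p}\le C\sqrt{p/N}$.

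Now take $\Omega=\{1,\dots,N\}$ with the uniform measure, and $\delta_i=|Z_i-\bar Z_i|$. Then \eqref{delta} holds with the extra term $\epsilon_i$. The kernel $\Delta'_{ij}=\max(\Delta_{ij},\epsilon_i,\epsilon_j)$ satisfies the assumptions of Lemma \ref{lem:key} with constant $2L$. Also, $\Delta_{ij}\le\delta_i+\delta_j$ implies $\Delta_{ij}'\le(\delta_i+\epsilon_i)+(\delta_j+\epsilon_j)$. Thus $\|M\|_{L^p(\Omega)}\le10L\|\delta+\epsilon\|_{L^p(\Omega)}$, and Gronwall's lemma gives
\[
\Big\|\sup_{[0,T]}\delta\Big\|_{L^p(\Omega)}\le C\int_0^T\|\epsilon(t)\|_{L^p(\Omega)}\,dt .
\]
Taking $p$-th moments proves the first estimate. The second follows with $p=\log N$. \qed

\subsection{Convergence of each trajectory}
The following facts will be used in Section 5.

\begin{lemma}\label{lem:force}
Let $\nu$ and $L$ be as in \eqref{tube}. Let $\mu=\sum_jm_j\delta_{(y_j,w_j)}$ be a probability measure, and let $\alpha_j\in\mathcal A(x-y_j,v)$. Then
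\[
\Big|\sum_jm_j\alpha_j(w_j-v)-F(\nu)(x,v)\Big|\le d_1(\nu,\mu)+2(R+|v|)\sqrt{L\,d_1(\nu,\mu)} .
\]
\end{lemma}

\begin{proof}
Couple $(y,w)\sim\nu$ optimally with $(y_j,w_j)$. By \eqref{rope}, for every $s>0$,
\[
|\mb_{K(v)}(x-y)-\alpha_j|\le\mb_{\{D(x-y,v)\le s\}}+|y-y_j|/s .
\]
The left-hand side of the claim is thus at most $d_1+(R+|v|)(Ls+d_1/s)$. We optimize in $s$.
\end{proof}

\begin{corollary}\label{cor:traj}
Let $f$ be regular on $[0,T]$. Suppose that $d_1(\mu^N(0),f_0)\to0$ and that the initial velocities are uniformly bounded. Then $\max_i\sup_{[0,T]}|Z_i-\bar Z_i|\to0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:stab} and Lemma \ref{lem:force}, each particle solves the characteristic equation up to a uniformly small error. We conclude by \eqref{lip} and Gronwall's lemma.
\end{proof}

\section{Finite-time collapse: Proof}

Let $v_*=d^{-1/2}(1,\dots,1)$. In Sections 4 and 5 we work in the frame moving with velocity $v_*$. The equations keep their form, and the radius becomes $\varrho(v)=r(|v_*+v|)$. Thus
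\[
\varrho(v)=1+(|v_*+v|-1)^2\quad\text{near }v=0,\qquad\varrho(v)=0\quad\text{for }|v|\ge3 .
\]
We say that $(x,v)$ \emph{sees} $y$ if $|x-y|\le\varrho(v)$.

The solution will be $f=h+\sum_{c\in\mathcal V}f_c$, where $\mathcal V=\{-\frac12,\frac12\}^d$ is the set of vertices of a unit cube. The \emph{group} $f_c$ has mass $m=2^{-d-1}$ and stays close to $(c,0)$. The \emph{reservoir} $h$ has mass $1/2$ and is supported in $\{|v|>3\}$. It feels no force and is freely transported, and it serves to steer the groups. Constants $C$, and those in $O(\cdot)$, depend only on $d$ and $r$.

\subsection{The reservoir}

\begin{lemma}\label{lem:res}
There are $t_*,\delta_*,k_0>0$ with the following property. For $c\in\mathcal V$, let $x_c\in\mc^\infty(\R;\R^d)$, $v_c=\dot x_c$ and $\varphi_c\in\mc_c^\infty((0,t_*);\R^d)$ satisfy
\[
|x_c-c|+|v_c|+|\dot v_c|+|\dot\varphi_c|\le\delta_* .
\]
Then there is $h_0\in\mc_c^\infty(\R^{2d})$, of mass $1/2$, with $0\le h_0\le C$ and supported in a fixed compact subset of $\{|w|>3\}$, such that $h(t,y,w)=h_0(y-tw,w)$ satisfies
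\begin{equation}\label{res}
F(h(t))(x,v)=-k_0\varrho(v)^dv+\varphi_c(t)+O\big(|x-x_c(t)|+|\varrho(v)-\varrho(v_c(t))|\big)
\end{equation}
whenever $t\in[0,t_*]$ and $\epsilon:=|x-x_c(t)|+|v-v_c(t)|\le\delta_*$. This force depends only on the restrictions of $x_c$ and $\varphi_c$ to $[t-C\epsilon,t+C\epsilon]$. Finally, $h_0$ depends continuously on $(x_c,\varphi_c)_c$ in the $\mc^\infty$ topology.
\end{lemma}

\begin{proof}
Start from a background $h^{\rm b}=\zeta(y)\psi_0(w)\in\mc_c^\infty$ of mass $1/2$. Here $\zeta\ge0$ is a positive constant on $B(0,d+10)$, and $\psi_0\ge0$ is radial and positive exactly on $\{4<|w|<6\}$. For $t\le1$ and $(x,v)$ near $(c,0)$, its force is exactly $-k_0\varrho(v)^dv$, for some $k_0>0$.

Fix $c$, let $\nu=c/|c|$, and write $y=c+y'+s\nu$ with $y'\perp\nu$. Take smooth probability densities $\psi(w)$ and $\pi_0(y')$ with small supports around $-5\nu$ and $0$. (If $d=1$, the variable $y'$ is absent.) Consider $(y',w)$ in these supports, $t$ small, $s$ near $1$ and $(x,\varrho)$ near $(c,1)$. Then the condition $|y+tw-x|\le\varrho$ reads $s\le\Sigma(t,x,\varrho,y',w)$, with $\Sigma$ smooth.

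If the supports and $t_*$ are small, and $\delta_*\ll t_*$, the function
\[
t\mapsto\Sigma\big(t,x_c(t),\varrho(v_c(t)),y',w\big),\qquad|t|\le2t_*,
\]
has derivative in $[4,6]$. Let $\vartheta(s,y',w)$ be its inverse. This is the time at which the particle $(y,w)$ comes into view of $(x_c,v_c)$. Define
\[
h^c(y,w)=-\pa_s\big[\varphi_c(\vartheta(s,y',w))\big]\cdot\nabla\psi(w)\,\pi_0(y'),\qquad h_0=h^{\rm b}+\sum_ch^c .
\]
Each $h^c$, extended by zero, is smooth, has mass zero, and is bounded by $C\delta_*$. Hence $0\le h_0\le2h^{\rm b}$ for small $\delta_*$.

During $[0,t_*]$, the particles of $h^c$ stay near $c+\nu$. This point is at distance at least $\sqrt2$ from the other vertices, so they are not seen from there. Near $(c,0)$, integration in $s$ shows that their force is
\[
-\iint\big(\varphi_c(\tilde\vartheta)\cdot\nabla\psi(w)\big)(w-v)\,\pi_0(y')\,dy'dw,\qquad\tilde\vartheta=\vartheta\big(\Sigma(t,x,\varrho(v),y',w),y',w\big).
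\]
We have $|\tilde\vartheta-t|\le C(|x-x_c(t)|+|\varrho(v)-\varrho(v_c(t))|)$. If $\tilde\vartheta$ is replaced by $t$, the integral equals $\varphi_c(t)$, by integration by parts in $w$. This proves \eqref{res}. The last two assertions can be read from the formulas.
\end{proof}

\subsection{Reference paths}
We divide $[0,T)$ into consecutive \emph{cycles}, indexed by $n\ge n_0$, where $n_0$ is large. Cycle $n$ has the parameters
\[
\tau=n^{-2},\qquad g=\exp(-\sqrt n),\qquad\kappa=\exp(-n),\qquad\ell=\kappa^2 .
\]
We write $g_n,\ell_n$ when the index matters. For each fixed $k$, we have $g\ll\tau^k$ and $\kappa\ll g^k$ as $n\to\infty$. The reference paths are
\begin{equation}\label{ref}
x_c(t)=(1+\lambda(t))\,c+v_*\int_0^t\sigma(s)\,ds-\theta_c(t),\qquad v_c=\dot x_c ,
\end{equation}
with $\lambda,\sigma,\theta_c$ defined as follows.

A cycle begins with $d2^d$ \emph{phases} of length $8\tau$, one for each ordered pair $(a,b)$ of adjacent vertices. During these phases $\lambda=2g^2$. The cycle ends with an interval of length $\tau$ on which $\sigma=\theta_c=0$, and $\lambda$ decreases from $2g_n^2$ to $2g_{n+1}^2$ along a fixed smooth step. The total time $T$ is finite, and it is small if $n_0$ is large.

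Consider the phase $(a,b)$. Measure time from its beginning, and put $e=b-a$. We use cutoffs with values in $[0,1]$. Fix $\beta_1\in\mc_c^\infty((1,8))$ equal to $1$ on $[2,7]$, and $\beta_2\in\mc_c^\infty((2,7))$ equal to $1$ on $[3,6]$. Let
\[
J'=[4\tau-g^8,5\tau+g^8],\qquad J=[4\tau-2g^8,5\tau+2g^8].
\]
Let $\chi_1$ be supported in $J$ and equal to $1$ on $J'$. Let $\chi_2$ be supported in $J'$ and equal to $1$ on $[4\tau,5\tau]$. Their $k$-th derivatives are at most $C_kg^{-8k}$. We set $\theta_c=0$ for $c\ne b$, and
\begin{gather*}
\theta_b(t)=(g^2+\kappa t)\,\beta_1(t/\tau)\,e,\qquad\sigma(t)=\sgn(v_*\cdot e)\sqrt{g^2-\kappa t}\;\beta(t),\\
\beta(t)=(1-\kappa)\beta_2(t/\tau)+\kappa\chi_1(t).
\end{gather*}

\begin{lemma}\label{lem:gap}
Put $\gamma_{cc'}=|x_c-x_{c'}|-\varrho(v_c)$ for $c\neq c'$. Throughout cycle $n$ we have $\gamma_{cc'}\ge g^2\kappa/4$, except for $(c,c')=(a,b)$ during the interval $J$ of the phase $(a,b)$. There $\gamma_{ab}\ge0$, and $\gamma_{ab}=0$ on $J'$.
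\end{lemma}

\begin{proof}
Outside the parts $[2\tau,7\tau]$ of the phases, $\sigma=0$ and $|v_c|\le Cg^2/\tau$. So $\varrho(v_c)\le1+Cg^4/\tau^2$, while all distances are at least $1+g^2/2$.

On $[2\tau,7\tau]$ we have $v_c=\sigma v_*$ for $c\ne b$, and $v_b=\sigma v_*-\kappa e$. Thus
\[
\varrho(v_c)=1+\sigma^2\le1+g^2\quad(c\ne b),\qquad\varrho(v_b)=1+\sigma^2-2\kappa|\sigma|/\sqrt d+O(\kappa^2).
\]
Pairs other than $\{a,b\}$ are at distance at least $1+2g^2$. Finally $x_b-x_a=(1+g^2-\kappa t)e$, so that
\[
\gamma_{ab}=(g^2-\kappa t)(1-\beta^2),\qquad\gamma_{ba}=\gamma_{ab}+2\kappa|\sigma|/\sqrt d+O(\kappa^2).
\]
It remains to note that $\beta\le1-\kappa$ outside $J$, that $|\sigma|\ge g/2$ on $J$, and that $\beta=1$ on $J'$.
\end{proof}

We apply Lemma \ref{lem:res} with
\begin{equation}\label{phi}
\varphi_c=\dot v_c+k_0\varrho(v_c)^dv_c+u_c .
\end{equation}
The controls $u_c$ are chosen below, and on cycle $n$ their $k$-th derivatives will be at most $C_k\kappa g^{-8k}$. Hence $\lambda,\sigma,\theta_c,u_c$ and all their derivatives tend to $0$ as $t\uparrow T$.

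For $t<0$ the paths are at rest. For $t\ge T$ we take $\theta_c=u_c=0$, and we allow any sufficiently small smooth continuation of $\lambda$ and $\sigma$ that vanishes near $t_*$ and beyond. It will be specified in Section 5. The hypotheses of Lemma \ref{lem:res} then hold if $n_0$ is large.

\subsection{One cycle}
At time $0$, let $f_c\ge0$ be any smooth function of mass $m$ whose support contains $(x_c(0),0)$ and has diameter at most $\ell_{n_0}$.

We let the groups evolve by an auxiliary system. The group $f_c$ is transported with the force $F(h)+m(\bar V_c-v)$, where $\bar V_c$ is its mean velocity. In the phase $(a,b)$, and only during $J$, the group $a$ also feels $F(f_b)$.

This system is triangular. In the phase $(a,b)$, we first solve for the groups $c\neq a$, whose equations have locally Lipschitz coefficients with linear growth. Then $f_b$ is a known bounded density, so $F(f_b)$ is locally Lipschitz by \eqref{lip}, and we solve for $a$. Only finitely many phases occur before a time $t<T$. Hence the densities are bounded on $[0,t]$.

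For a characteristic $(X,V)$ in the support of the group $c$, put
\[
\xi=X-x_c,\qquad\eta=V-v_c .
\]
The \emph{error} of the group is the maximum of $|\xi|+|\eta|$, and $\osc$ denotes oscillation over the group. Suppose that, during cycle $n$,
\begin{equation}\label{boot}
\text{all errors are at most }\ell/g^3 .
\end{equation}
Each group then sees the whole of itself. Since $\ell/g^3\ll g^2\kappa$, Lemma \ref{lem:gap} shows that it sees no other group, except that $a$ may see $b$ during $J$. So the auxiliary force equals $F(f)$ on the support of $f$, and $f$ solves \eqref{kin}.

Under \eqref{boot}, all velocities in the groups are $O(g)$. At such velocities, $\nabla\varrho=O(g)$ and $\varrho-1=O(g^2)$. Hence \eqref{res} and \eqref{phi} give
\begin{equation}\label{dev}
\dot\xi=\eta,\qquad\dot\eta=u_c-k_0\eta+m(\bar\eta-\eta)+I+O(|\xi|+g|\eta|).
\end{equation}
Here $\bar\eta$ is the mean of $\eta$ over the group, and $I=0$ except for the group $a$ during $J$, where $I=F(f_b)(X,V)$. When $I=0$, \eqref{lip} shows that two characteristics of the same group satisfy
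\begin{equation}\label{idle}
\Big|\frac d{dt}(Z_1-Z_2)\Big|\le C|Z_1-Z_2| .
\end{equation}

\begin{proposition}\label{prop:cycle}
Let $n_0$ be large. Suppose that, at the beginning of cycle $n$, all groups have diameter at most $\ell_n$ and error at most $\ell_n/g_n^2$. Then the $u_c$ can be chosen on this cycle so that \eqref{boot} holds throughout, and the same hypothesis holds at the beginning of cycle $n+1$.
\end{proposition}

\begin{proof}
Consider a phase $(a,b)$ that starts with diameters at most $C\ell$ and errors at most $\ell/g^2$. The constant $C$ may grow from one phase to the next, but there are only $d2^d$ phases.

The controls are defined piece by piece, and are zero where not specified. Each new piece is supported at least $g^8$ after the time already reached. By the locality statement in Lemma \ref{lem:res}, it does not alter the past of the groups. We work under \eqref{boot}, which will be strictly improved at each step.

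\medskip\noindent{\bf Step 1. Recentering.}
Fix $\pi_1,\pi_2\in\mc_c^\infty((\frac14,\frac34))$ such that
\[
\int(1-s)\pi_1\,ds=\int\pi_2\,ds=1,\qquad\int\pi_1\,ds=\int(1-s)\pi_2\,ds=0 .
\]
In each group $c$ tag one characteristic. For $P_0=(p_1,p_2)\in\R^{2d}$ with $|P_0|\le4\ell/g^2$, put on $[0,\tau]$
\[
u_c(t)=\tau^{-2}\big(p_1\pi_1(t/\tau)+p_2\pi_2(t/\tau)\big).
\]
By \eqref{dev}, the group satisfies $|\xi|+\tau|\eta|\le C\ell/g^2$, which improves \eqref{boot}. For the tagged characteristic, $Y(P_0):=(\xi,\tau\eta)|_{t=\tau}$ satisfies
\[
|Y(P_0)-P_0|\le(3+C\tau)\ell/g^2\le4\ell/g^2 .
\]
The map $Y$ is continuous. Brouwer's theorem, applied to $P_0\mapsto P_0-Y(P_0)$, gives $P_0$ with $Y(P_0)=0$. We choose this value.

By \eqref{idle}, all errors at time $\tau$ are at most $C\ell$. By \eqref{dev}, this bound persists until the end of the phase for the groups $c\ne a$. For the group $a$, it persists until the beginning of $J$.

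\medskip\noindent{\bf Step 2. Choice of a level.}
The evolution of $b$ during $J$ is now known. Denote its deviations by $(\xi_b,\eta_b)$, and let $Q_t(q)$ be the $q$-quantile of $e\cdot\xi_b(t)$ under $f_b/m$. This function is nondecreasing in $q$, bounded by $C\ell$, and $C\ell$-Lipschitz in $t$.

Among the consecutive levels $\frac14+jg^8$ in $[\frac14,\frac34]$, there are two, $q_-$ and $q_+=q_-+g^8$, such that
\[
\int_J\big(Q_t(q_+)-Q_t(q_-)\big)\,dt\le Cg^8\ell .
\]
The integrand is nonnegative and $C\ell$-Lipschitz, and $|J|\ge g^4$. Therefore
\begin{equation}\label{level}
Q_t(q_+)-Q_t(q_-)\le Cg^4\ell\qquad\text{for all }t\in J .
\end{equation}
We set $q=(q_-+q_+)/2$, and $u_a=m\kappa q\chi_2\,e$ on $J$.

\medskip\noindent{\bf Step 3. Sliding.}
Put $\sigma_0=g\sgn(v_*\cdot e)$ and $G=2\sigma_0\,v_*\cdot e=2g/\sqrt d$. For a characteristic of the group $a$, define
\[
S=e\cdot\xi+2\sigma_0\,v_*\cdot\eta .
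\]
On $J$ we have $\sigma=\sigma_0+O(\kappa/g)$. If $Y$ is the position of a member of $b$, then \eqref{boot} gives
\begin{align*}
|Y-X|&=|x_b-x_a|+e\cdot(\xi_b-\xi)+O(\ell^2/g^6),\\
\varrho(V)&=\varrho(v_a)+2\sigma_0\,v_*\cdot\eta+O(\kappa\ell/g^4+\ell^2/g^6).
\end{align*}
Consequently,
\begin{equation}\label{see}
\begin{aligned}
&Y\text{ is seen}&&\text{if}\quad e\cdot\xi_b+\gamma_{ab}\le S-g^4\ell,\\
&Y\text{ is not seen}&&\text{if}\quad e\cdot\xi_b+\gamma_{ab}\ge S+g^4\ell .
\end{aligned}
\end{equation}
Let $A\in[0,1]$ be the fraction of the group $b$ that is seen. Since $v_b-v_a=-\kappa e$,
\begin{equation}\label{mutual}
I=-m\kappa A\,e+\int_{\rm seen}(\eta_b-\eta)\,df_b .
\end{equation}
Inserting this in \eqref{dev}, we find
\begin{equation}\label{S}
\dot S=Gm\kappa\,(q\chi_2-A)+O(\ell/g^3).
\end{equation}

$\diamond$ Size of $S$: Let $C_1$ be a large constant. If $S<-C_1\ell$, then $A=0$. If $S>C_1\ell$ and $\chi_2>0$, then $\gamma_{ab}=0$ and $A=1$. So the main term in \eqref{S} never increases $|S|$ when $|S|>C_1\ell$. On $[4\tau,5\tau]$ it then dominates the remainder. The rest of $J$ has length $4g^8$, so there the remainder contributes $O(g^5\ell)$. Hence $|S|\le C\ell$ on $J$.

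$\diamond$ Oscillation of $S$: On $[4\tau,5\tau]$ we have $\chi_2=1$ and $\gamma_{ab}=0$. By \eqref{see}, $A\ge q_+$ if $S>Q_t(q_+)+g^4\ell$, and $A\le q_-$ if $S<Q_t(q_-)-g^4\ell$. By \eqref{S}, the distance from $S$ to the interval
\[
[\,Q_t(q_-)-g^4\ell,\;Q_t(q_+)+g^4\ell\,]
\]
decreases at rate at least $g^9\kappa/C$ as long as it is positive. Since $\ell/(g^9\kappa)\ll\tau$, it vanishes on $[9\tau/2,5\tau]$. Thus $\osc S\le Cg^4\ell$ there, by \eqref{level}.

After time $5\tau$, take two characteristics with $S_1-S_2\ge2g^4\ell$. Then \eqref{see} gives $A_1\ge A_2$, and so $\dot S_1-\dot S_2\le C\ell/g^3$. This last part of $J$ has length $2g^8$. We conclude that
\begin{equation}\label{oscS}
\osc S\le Cg^4\ell\qquad\text{from time }9\tau/2\text{ to the end of }J .
\end{equation}

\medskip\noindent{\bf Step 4. Compression.}
Let $\Pi$ be the orthogonal projection onto $e^\perp$, and put
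\[
P=S-G\,e\cdot\eta=e\cdot\xi+2\sigma_0\,v_*\cdot\Pi\eta .
\]
Then $e\cdot\eta=(S-P)/G$. Let $W(t)$ be $\ell$ plus the supremum of $|P|+|\Pi\xi|+|\Pi\eta|$, taken over the group $a$ and over the part of $J$ before $t$. Since $|S|\le C\ell$, we have $|\xi|+g|\eta|\le CW$. The control and the first term of \eqref{mutual} are parallel to $e$. Hence \eqref{dev} yields
\[
\Pi\dot\xi=\Pi\eta,\qquad\Pi\dot\eta=O(W),\qquad\dot P=\frac{S-P}G+O(gW).
\]
As $G>0$, the last equation keeps $|P|$ below $C\ell+Cg^2W$. Gronwall's lemma then gives $W\le C\ell$ on $J$. The error of $a$ is thus at most $C\ell/g$, which improves \eqref{boot}. Moreover,
\begin{equation}\label{trans}
|\Pi\dot\xi|+|\Pi\dot\eta|\le C\ell\qquad\text{on }J .
\end{equation}
Now subtract the equations for $P$ along two characteristics, and use \eqref{oscS}. At the end of $J$,
\[
\osc P\le C\ell\exp\Big(-\frac\tau{2G}\Big)+Cg^4\ell+Cg^2\ell\le Cg^2\ell .
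\]
Since $e\cdot\eta=(S-P)/G$ and $e\cdot\xi=P+O(g\ell)$, we obtain at that time
\begin{equation}\label{gain}
\osc(e\cdot X)+\osc(e\cdot V)\le Cg\ell .
\end{equation}
By \eqref{dev} and \eqref{idle}, the phase ends with diameters at most $C\ell$ and errors at most $C\ell/g\le\ell/g^2$. So the next phase can start.

\medskip\noindent{\bf Step 5. End of the cycle.}
Fix a group $a$ and a coordinate direction. There is exactly one phase $(a,b)$ in which $e$ has this direction. In that phase, \eqref{gain} bounds by $Cg\ell$ the oscillations of the corresponding coordinates of $X$ and $V$. During the rest of the cycle they grow at rate at most $C\ell$, by \eqref{idle} and \eqref{trans}.

The cycle therefore ends with diameters at most $C\tau\ell_n\le\ell_{n+1}$, and errors at most $C\ell_n/g_n\le\ell_{n+1}/g_{n+1}^2$. The controls of Steps 1 and 2 obey the bounds announced after \eqref{phi}.
\end{proof}

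\begin{proof}[Proof of Theorem \ref{thm:blow}-(i)]
Proposition \ref{prop:cycle} defines the $u_c$ on $[0,T)$, by induction on $n$. Lemma \ref{lem:res} then provides $h_0$, and $f_0=h_0+\sum_cf_c(0)$ is a probability density in $\mc_c^\infty$. By locality, the groups evolve exactly as in the induction, whatever the continuation of the reference paths after $T$.

Since \eqref{boot} holds in every cycle, $f$ is a regular solution on $[0,t]$ for all $t<T$. The errors tend to $0$ as $t\uparrow T$. Hence $f(t)$ converges to $h(T)+m\sum_c\delta_{(x_c(T),0)}$.
\end{proof}

\section{Loss of the mean-field limit: Proof}

At time $T$, adjacent groups are exactly at the limit of each other's range of vision. We now let the cube expand while the radius grows. If neighbors see each other, alignment slows the expansion and they remain in sight. If they do not, they remain out of sight.

\subsection{The data}
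From now on $t$ denotes the time elapsed since $T$, except in the notation $f_0$, $\mu^N(0)$ for initial data. Put
\[
\lambda(t)=\exp(-1/t),\qquad\Lambda(t)=\int_0^t\lambda(s)\,ds\sim t^2\lambda(t)\quad\text{as }t\downarrow0 .
\]
Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a small $t_1>0$ and $0<\e<t_1/2$, define
\[
\sigma^0=(\lambda-m\Lambda)^{1/2},\qquad\sigma^{\e,\pm}=\big(\lambda-m\Lambda\pm2m\Lambda\,\chi(t/\e)\big)^{1/2} .
\]
We continue the paths \eqref{ref} using $\lambda$ and one of these functions $\sigma$, both multiplied by $\chi(t/t_1)$.

The derivatives of $\Lambda/\lambda$ grow at most polynomially as $t\downarrow0$, and so do those of $\chi(t/\e)$, uniformly in $\e$. Therefore these continuations are smooth and flat at $t=0$, and they are admissible if $t_1$ is small. Moreover $\sigma^{\e,\pm}\to\sigma^0$ in $\mc^\infty$ as $\e\to0$.

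Section 4 provides corresponding data $f_0$ and $f_0^{\e,\pm}$, whose groups have the same evolution before $T$. By Lemma \ref{lem:res},
\begin{equation}\label{data}
f_0^{\e,\pm}\to f_0\quad\text{in }\mc^\infty,\text{ with supports in a fixed compact set.}
\end{equation}
This $f_0$ is the datum of Theorem \ref{thm:blow}.

\subsection{Selection of a branch}

\begin{lemma}\label{lem:branch}
Let $t_1$ be small enough, and fix $\e$ and a sign. Take configurations with weights $1/N$ in the support of $f_0^{\e,\pm}$, such that $d_1(\mu^N(0),f_0^{\e,\pm})\to0$. Then, for any solutions of \eqref{di} and $t\in[\e,t_1]$, the particles of the group $c$ satisfy $X-x_c=O(\Lambda)+o(1)$ and
\[
V-v_c=\begin{cases}-2m\lambda\,c+O(\Lambda)+o(1)&\text{for the sign }+,\\ O(\Lambda)+o(1)&\text{for the sign }-.\end{cases}
\]
The constants do not depend on $\e$ or $t_1$. The terms $o(1)$ tend to $0$ as $N\to\infty$, uniformly in $t$, in the particle and in the solution.
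\end{lemma}

\begin{proof}
A particle with $|V_i|>3$ has $\alpha_{ij}=0$ unless $X_i=X_j$, and $V_i=V_j$ for a.e.\ time at which $X_i=X_j$. So the reservoir particles move freely. By Lemma \ref{lem:force}, the force they exert is $F(h)+o(1)$. Each group has mass $m+o(1)$.

Define $(\xi,\eta)$ as before, and let $E(t)$ be the maximum of $|\xi|+|\eta|$ over the particles of all groups. Apply Corollary \ref{cor:traj} up to a time arbitrarily close to the collapse. Since accelerations are bounded, we get $E=o(1)$ at $t=0$.

As long as $E$ is small, a particle of $c$ sees no groups other than $c$ and the adjacent ones, $c'\sim c$. We have $v_{c'}-v_c=\dot\lambda\,(c'-c)$. Hence, by \eqref{res} and \eqref{phi},
\[
\dot\eta=m\dot\lambda\sum_{c'\sim c}A_{c'}\,(c'-c)+O(E)+o(1),
\]
where $A_{c'}\in[0,1]$ is the average of the coefficients $\alpha_{ij}$ over the particles $j$ of $c'$. Gronwall's lemma gives $E\le C\lambda+o(1)$ on $[0,t_1]$. It follows that
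\begin{align}
\eta&=m\sum_{c'\sim c}(c'-c)\int_0^tA_{c'}\dot\lambda\,ds+O(\Lambda)+o(1),\label{eta}\\
\xi&=m\sum_{c'\sim c}(c'-c)B_{c'}+O(t\Lambda)+o(1),\notag
\end{align}
where $B_{c'}=\int_0^t\int_0^sA_{c'}\dot\lambda\,ds'ds\in[0,\Lambda]$.

Take two particles $(X,V)$ and $(X',V')$ in adjacent groups, and let $B,B'$ be their coefficients relative to each other's group. The vectors $c'-c$, $c'\sim c$, are orthonormal. Therefore
\[
|X-X'|=1+\lambda-m(B+B')+O(t\Lambda)+o(1).
\]
Also $\varrho(V)=1+\sigma^2+O(\sqrt\lambda\,\dot\lambda)+o(1)$, and $\sqrt\lambda\,\dot\lambda=O(t\Lambda)$. For small $t_1$ we obtain
\begin{equation}\label{split}
\Big|\,|X-X'|-\varrho(V)-m\big(\Lambda-B-B'\mp2\Lambda\chi(t/\e)\big)\Big|\le\frac m4\Lambda+o(1).
\end{equation}
Choose $t_0\in(0,\e)$ with $\lambda(t_0)\le\Lambda(\e)/8$. Let $N$ be so large that the term $o(1)$ in \eqref{split} is at most $m\Lambda(t_0)/4$.

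$\diamond$ Sign $+$: On $[t_0,\e]$, \eqref{split} gives $|X-X'|-\varrho(V)\le-m\Lambda/2$ for all such pairs, so all $A_{c'}$ equal $1$. Suppose that this remains true up to a time $t\ge\e$. Then $B,B'\ge\Lambda-\lambda(t_0)\ge7\Lambda/8$, and \eqref{split} gives $|X-X'|-\varrho(V)\le-m\Lambda/4$ at time $t$. By continuity, $A_{c'}=1$ on the whole of $[t_0,t_1]$.

$\diamond$ Sign $-$: On $[t_0,\e]$ we have $|X-X'|-\varrho(V)\ge m\Lambda/2$, so all $A_{c'}$ vanish. As long as they do, $B,B'\le\lambda(t_0)\le\Lambda/8$ for $t\ge\e$, and then $|X-X'|-\varrho(V)\ge m\Lambda/4$. Hence $A_{c'}=0$ on $[t_0,t_1]$.

We conclude from \eqref{eta}, since $\sum_{c'\sim c}(c'-c)=-2c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}-(ii)]
For each $\e$ and each sign, choose configurations as in Lemma \ref{lem:branch}, and call their empirical measures $\mu^{N,\e,\pm}$. Fix $c\in\mathcal V$. Let $\Psi(x,v)$ be a fixed Lipschitz function that equals $c\cdot v$ on a neighborhood of $(c,0)$ containing the group $c$, and vanishes on the other groups and on the reservoir.

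For $t\in[2\e,t_1]$, the velocity $v_c$ is the same for both signs. Thus
\[
\int\Psi\,d\mu^{N,\e,-}(t)-\int\Psi\,d\mu^{N,\e,+}(t)=2m^2|c|^2\lambda+O(\Lambda)+o(1).
\]
Since $\Lambda\le t_1\lambda$, for small $t_1$ we get
\[
d_1\big(\mu^{N,\e,+}(t),\mu^{N,\e,-}(t)\big)\ge\lambda(t)/C-o(1)\qquad\text{on }[2\e,t_1],
\]
with $C$ independent of $\e$.

Now let $\e=\e_N\to0$ so slowly that this term $o(1)$ and the distances $d_1(\mu^{N,\e,\pm}(0),f_0^{\e,\pm})$ still tend to $0$. By \eqref{data}, the initial measures converge to $f_0$ in $d_p$ for every $p<\infty$. The theorem follows with $T'=T+t_1$.
\end{proof}

\section{Further extensions}

\begin{remark}
The proofs of Theorems \ref{thm:stab} and \ref{thm:chaos} apply, with other constants, when $w-v$ is replaced by a Lipschitz function $k((x,v),(y,w))$ that vanishes on the diagonal and is bounded on the support of $f(t)\otimes f(t)$, uniformly in $t$. Indeed, $I_1$ is then at most $CM$, and $I_2$ is at most $C(\delta+\|\delta\|_{L^1})$. This covers the forces $\psi(x-y)h(w-v)+\nabla\varphi(x-y)$ of \cite[Section 6]{CCHS} when $h(0)=0$ and $\nabla\varphi(0)=0$.
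\end{remark}

\begin{remark}
The dependence of $K$ on the velocity is essential in Theorem \ref{thm:blow}. If $K$ is a fixed set, then $\nabla_v\cdot F(f)\ge-d$, and so $\|f(t)\|_{L^\infty}\le e^{dt}\|f_0\|_{L^\infty}$. Under (H1)--(H2), the local solution given by \cite[Theorem 2.2]{CCHS} can therefore be continued for all times. Theorems \ref{thm:stab} and \ref{thm:chaos} then hold for every $T$.
\end{remark}

\end{document}
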